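\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand*{\p}{\partial}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\lap}{\triangle}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Non-2D frequencies in the Thin Obstacle Problem]{A short construction of
non-2D frequencies in the Thin Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franceschini and Savin proved that, for every odd $m$, the thin obstacle problem
in $\R^3$ has a homogeneous solution whose frequency $\bar\mu_m$ lies in
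$(m,m+1)$ and whose contact set consists of $m$ equal sectors. As $m\to\infty$,
both $m+1-\bar\mu_m$ and the total opening of the sectors tend to zero.

We give a short proof of this theorem. The trace of the solution on the equator
minimizes a diagonal quadratic form among nonnegative Fourier series, and the
asymptotics follow by comparing it with $1-\cos m\theta$.

The method also shows that $m+1-\bar\mu_m\sim\sqrt2\,\pi^{-3/4}m^{-1/4}$ and that
$\bar\mu_m>m+\frac12$ for every odd $m\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The thin obstacle problem}
Let $u\colon\R^n\to\R$ be continuous and even in $x_n$, and let
$Z(u):=\{x_n=0,\ u=0\}$ be its contact set. We say that $u$ solves the thin
obstacle problem if it is harmonic outside $Z(u)$ and
\[
u\ge0,\qquad u_n\le0\qquad\text{on}\quad\{x_n=0\},
\]
the derivative $u_n$ being taken from the side $\{x_n>0\}$. Blow-ups at free
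boundary points are nonzero homogeneous solutions, and their degrees are known as
frequencies.

We work in $\R^3$, with coordinates
\[
(x,y,z)=r(\cos\theta\cos\varphi,\ \sin\theta\cos\varphi,\ \sin\varphi),\qquad
\theta\in\T:=\R/2\pi\Z,\quad|\varphi|\le\tfrac\pi2 .
\]
Let $\Sph$ be the unit sphere, let $\Sph_+:=\Sph\cap\{z>0\}$, and identify the
equator with $\T$. For a $\mu$-homogeneous function the problem becomes
\begin{equation}\label{eq:TOP}
\begin{cases}
L_\mu u:=\lap_\Sph u+\mu(\mu+1)u=0&\text{in }\Sph_+,\\
u\ge0,\quad u_z\le0,\quad u\,u_z=0&\text{on }\T.
\end{cases}
\end{equation}

\subsection{Main results}
Our purpose is to give a short proof of the main theorem of \cite{FS}.

\begin{theorem}[Franceschini--Savin]\label{thm:main}
Let $m\ge1$ be odd. There exist $\bar\mu_m\in(m,m+1)$, $\bar\sigma_m\in(0,1)$ and
a $\bar\mu_m$-homogeneous solution $u$ of the thin obstacle problem in $\R^3$
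such that
\[
Z(u)=\big\{z=0,\ \dist(\theta,\tfrac{2\pi}{m}\Z)\le\bar\sigma_m\pi/m\big\}.
\]
Moreover, $m+1-\bar\mu_m$ and $\bar\sigma_m$ tend to $0$ as the odd integer $m$
tends to $+\infty$.
\end{theorem}

With little extra work we locate the frequencies more precisely.

\begin{theorem}\label{thm:more}
The solutions of Theorem~\ref{thm:main} constructed below satisfy
\begin{itemize}
\item[(a)] $m^{1/4}(m+1-\bar\mu_m)\to\sqrt2\,\pi^{-3/4}$ as $m\to+\infty$;
\item[(b)] $\bar\mu_m>m+\frac12$ for every odd $m\ge3$.
\end{itemize}
\end{theorem}

\subsection{Comments}
In the plane the frequencies are the positive integers and the numbers
$m+\frac12$ with $m$ odd. In every dimension, the only frequencies below $2$ are
$1$ and $\frac32$ (Athanasopoulos--Caffarelli--Salsa \cite{ACS}), the integer
frequencies are isolated (Colombo--Spolaor--Velichkov \cite{CSV}, Savin--Yu
\cite{SY}), and no frequency lies in an interval $(2k,2k+1)$
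(Franceschini--Savin \cite{FSnote,FS}).

Theorem~\ref{thm:main} gave the first frequencies that do not occur in the plane.
In \cite{FS} the inequality $\bar\mu_m\ne m+\frac12$ is proved for large $m$ and
observed numerically for some small $m$. Theorem~\ref{thm:more}, which appears to
be new, covers all odd $m\ge3$. In particular there is a frequency in
$(\frac72,4)$.

The proof in \cite{FS} starts from the contact set. It takes the first Dirichlet
eigenfunction of a slit spherical lune, integrates it in $\theta$, and adjusts the
length of the slit until a logarithmic singularity at the pole disappears. Most of
the work lies in the asymptotics. These require blow-ups at the two scales
$m^{-1/2}$ and $m^{-1}$, a boundary Harnack iteration, a uniform H\"older
estimate, a Liouville theorem in a strip, and bounds on the zeros of Legendre
functions.

We start instead from the trace $f$ of $u$ on the equator. If $\Lambda$ is the
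Dirichlet-to-Neumann map of $L_\mu$, then \eqref{eq:TOP} says that
\begin{equation}\label{eq:LCP}
f\ge0,\qquad\Lambda f\ge0,\qquad\langle\Lambda f,f\rangle=0 .
\end{equation}
The map $\Lambda$ multiplies $\cos k\theta$ by an explicit number $\Lambda_k$. For
$m$ odd and $\mu\in(m,m+1)$, the only negative one among
$\Lambda_0,\Lambda_m,\Lambda_{2m},\dots$ is $\Lambda_m$. Once the coefficient of
$\cos m\theta$ is fixed, minimizing $\langle\Lambda f,f\rangle$ over nonnegative,
even, $2\pi/m$-periodic functions is therefore a convex problem. We choose $\mu$
so that the minimum is zero. This forces
\[
\tfrac12\Lambda_0\le|\Lambda_m|\le2\Lambda_0 ,
\]
an explicit condition on $\mu$ which says that $m+1-\mu$ is of order $m^{-1/4}$.
No singularity at the pole arises, and no elliptic estimate uniform in $m$ is
needed.

Several ingredients come from earlier work. The symmetry class, the use of the
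intermediate value theorem, and the role of the sign of $\Lambda_0$ are from
\cite{FS}, where $\Lambda_0$ appears as $-p_\mu'(0)/p_\mu(0)$. So is the idea that
$\p_\theta u$ should be a first eigenfunction. There it is the definition of $u$;
here we verify it afterwards by Courant's nodal domain argument
\cite[Chapter~VI]{CH}. Writing the thin obstacle problem in terms of a
Dirichlet-to-Neumann map is standard, see for example \cite{S}. The formula for
$\Lambda_k$ is classical \cite[8.6.1, 8.6.3]{AS}, and \cite{FS} mentions it as an
alternative way to treat $k=0$. We include its proof.

From the theory of the thin obstacle problem we use only the following basic fact,
and only qualitatively (Caffarelli \cite{C}; see also \cite[Chapter~9]{PSU}).
\begin{itemize}
\item[(R)] \emph{Let $u\in H^1(B_1)$ be even in $z$. If $u$ minimizes the
Dirichlet energy in the class of functions of $u+H^1_0(B_1)$ with nonnegative
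trace on $\{z=0\}$, then $u\in C^1(B_1\cap\{z\ge0\})$.}
\end{itemize}

\subsection{Structure of the paper}
The solutions are built in Section~\ref{sec:existence}. Their asymptotics,
including Theorem~\ref{thm:more}(a), are obtained in
Section~\ref{sec:asymptotics}. Section~\ref{sec:variant} proves
Theorem~\ref{thm:more}(b) and is not needed for Theorem~\ref{thm:main}.
Section~\ref{sec:legendre} computes the numbers $\Lambda_k$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:existence}

\subsection{Notation and Legendre functions}
Let $\mu>0$ be a non-integer and put $\lambda:=\mu(\mu+1)$. Dirichlet
eigenfunctions of $\Sph_+$ extend oddly to spherical harmonics, so $\lambda$ is
not a Dirichlet eigenvalue. Hence each $f\in H^{1/2}(\T)$ is the trace of a unique
$u\in H^1(\Sph_+)$ with $L_\mu u=0$. For $h\in H^{1/2}(\T)$ we set
\[
\langle\Lambda f,h\rangle:=\int_{\Sph_+}\big(\nabla u\cdot\nabla\psi-\lambda u\psi\big),
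\]
where $\psi\in H^1(\Sph_+)$ is any function with trace $h$. This is a bounded
symmetric bilinear form on $H^{1/2}(\T)$, invariant under rotations and
reflections of $\T$. If $u$ is $C^1$ up to the equator, then $\Lambda f=-u_z$.

Define
\[
G(t):=\frac{\Gamma(t+\frac12)}{\Gamma(t)} .
\]
This function is positive and continuous for $t>0$. Stirling's formula and Euler's
reflection formula give
\begin{equation}\label{eq:G}
\lim_{t\to+\infty}\frac{G(t)}{\sqrt t}=1,\qquad
G(-t)=-\tan(\pi t)\,G(t+\tfrac12)\quad\text{for }2t\notin\Z .
\end{equation}

\begin{proposition}[Legendre functions]\label{prop:symbol}
For every integer $k\ge0$ we have $\Lambda(\cos k\theta)=\Lambda_k\cos k\theta$,
where
\[
\Lambda_k=\Lambda_k(\mu)=2\,G\Big(\frac{k-\mu}2\Big)\,G\Big(\frac{k+\mu+1}2\Big).
\]
\end{proposition}

The proof is a separation of variables, carried out in Section~\ref{sec:legendre}.

Now let $m$ be odd and $\mu\in(m,m+1)$, and write
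\[
\eps:=m+1-\mu\in(0,1),\qquad\tau:=\tan\frac{\pi\eps}2\in(0,+\infty).
\]
Since $m+1$ is even, $\tan(\pi\mu/2)=-\tau$. Proposition~\ref{prop:symbol} and
\eqref{eq:G} thus give
\begin{equation}\label{eq:low}
\Lambda_0=2\tau\,G\Big(\frac{\mu+1}2\Big)^2>0,\qquad
\Lambda_m=-\frac2\tau\,G\Big(1-\frac\eps2\Big)\,G\Big(m+1-\frac\eps2\Big)<0,
\end{equation}
and
\begin{equation}\label{eq:high}
\Lambda_k>0\ \text{ for }k>m,\qquad
\lim_{k\to\infty}\frac{\Lambda_k}{k}=1\ \text{ uniformly in }\mu\in(m,m+1).
\end{equation}

\subsection{Construction of $f$}
Let $H\subset H^{1/2}(\T)$ be the subspace of even, $2\pi/m$-periodic functions.
We write its elements as $f=\sum_{j\ge0}a_j\cos(jm\theta)$, so that
\begin{equation}\label{eq:form}
\frac1\pi\langle\Lambda f,f\rangle=J_\mu(f)-|\Lambda_m|\,a_1^2,\qquad
J_\mu(f):=2\Lambda_0a_0^2+\sum_{j\ge2}\Lambda_{jm}a_j^2 .
\end{equation}
Consider the minimization problem
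\[
E(\mu):=\inf_{K}J_\mu,\qquad K:=\{f\in H:\ f\ge0,\ a_1=-1\}.
\]

\begin{lemma}\label{lem:E}
The infimum is attained, $E$ is continuous on $(m,m+1)$, and
\begin{equation}\label{eq:E}
\tfrac12\Lambda_0\le E(\mu)\le2\Lambda_0 .
\end{equation}
\end{lemma}

\begin{proof}
If $f\ge0$ then $|a_1|\le2a_0$. Hence $a_0\ge\frac12$ on $K$, which gives the
lower bound. The function $1-\cos m\theta\in K$ gives the upper bound.

By \eqref{eq:low} and \eqref{eq:high}, $(J_\mu(f)+a_1^2)^{1/2}$ is an equivalent
Hilbert norm on $H$. The closed convex set $K$ has an element of least norm, and
this element minimizes $J_\mu$.

Each $\Lambda_k$ with $k\in\{0,2m,3m,\dots\}$ is a positive continuous function of
$\mu$. By \eqref{eq:high}, the convergence $\Lambda_k(\mu')/\Lambda_k(\mu)\to1$ as
$\mu'\to\mu$ is uniform in $k$. Therefore $J_{\mu'}/J_\mu\to1$ uniformly on $K$,
and $E(\mu')\to E(\mu)$.
\end{proof}

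By \eqref{eq:low}, the ratio $|\Lambda_m|/\Lambda_0$ tends to $0$ as
$\mu\downarrow m$ and to $+\infty$ as $\mu\uparrow m+1$. By \eqref{eq:E}, so does
the continuous function $|\Lambda_m|/E$. Hence there are $\mu=\bar\mu_m\in(m,m+1)$
and $f\in K$ with
\begin{equation}\label{eq:balance}
J_\mu(f)=E(\mu)=|\Lambda_m| .
\end{equation}
We fix this $\mu$ and this $f$ until the end of Section~\ref{sec:variant}.

We claim that $f$ solves \eqref{eq:LCP}. By \eqref{eq:form} and
\eqref{eq:balance}, the quadratic form of $\Lambda$ is nonnegative on $K$ and
vanishes at $f$. Let $h\in H$ be nonnegative. For small $t>0$ the function $f+th$
is a positive multiple of an element of $K$, so
\[
0\le\langle\Lambda(f+th),f+th\rangle
=2t\langle\Lambda f,h\rangle+t^2\langle\Lambda h,h\rangle .
\]
Thus $\langle\Lambda f,h\rangle\ge0$. The same holds for every nonnegative
$h\in H^{1/2}(\T)$, because $\langle\Lambda f,h\rangle$ is unchanged when $h$ is
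averaged over the finite group generated by $\theta\mapsto-\theta$ and
$\theta\mapsto\theta+2\pi/m$. This proves the claim.

\subsection{Existence of solutions}
Let $u$ solve $L_\mu u=0$ in $\Sph_+$ with trace $f$, and extend it to $\R^3$
evenly in $z$ and $\mu$-homogeneously. By uniqueness, $u$ has the symmetries of
$f$. For $\psi\in H^1_0(B_1)$ put $\psi_r(\theta):=\psi(r\cos\theta,r\sin\theta,0)$.
Then
\[
\int_{B_1}\nabla u\cdot\nabla\psi=2\int_0^1r^\mu\langle\Lambda f,\psi_r\rangle\,dr
=2\int_0^1r^\mu\langle\Lambda f,r^\mu f+\psi_r\rangle\,dr .
\]
The first equality follows for smooth $\psi$ by passing to polar coordinates and
integrating by parts in $r$, and for general $\psi$ by density. The second uses
$\langle\Lambda f,f\rangle=0$.

If $u+\psi\ge0$ on $\{z=0\}$, the right-hand side is nonnegative because
$\Lambda f\ge0$. So $u$ is a minimizer as in (R), and by homogeneity it is $C^1$
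in $\{z\ge0\}$. Now $f$ and $\Lambda f=-u_z$ are continuous, and \eqref{eq:LCP}
gives \eqref{eq:TOP} pointwise. By reflection, $u$ is harmonic across the part of
$\{z=0\}$ where it is positive. Hence $u$ solves the thin obstacle problem.

\subsection{The contact set}

\begin{lemma}\label{lem:monotone}
The function $f$ is nondecreasing on $[0,\pi/m]$.
\end{lemma}

\begin{proof}
Consider the lune $D:=\{0<\theta<\pi/m\}\subset\Sph$. A basis of its Dirichlet
eigenfunctions is given by the spherical harmonics $P_l^{jm}(z)\sin(jm\theta)$,
where $j\ge1$ and $l\ge jm$, with eigenvalues $l(l+1)$. Only one of them has
$l\le m$. So the second eigenvalue of $D$ is $(m+1)(m+2)>\lambda$.

The function $v:=\p_\theta u=xu_y-yu_x$ is continuous on $\Sph$ and solves
$L_\mu v=0$ outside $Z(u)$. It vanishes on $\p D$ by symmetry, and on $Z(u)$
because the zeros of $f$ are minimum points. For $\delta>0$, the restriction of
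$(v-\delta)^+$ to $D$ therefore has compact support in $D\setminus Z(u)$. Using it
as a test function we get
\[
\int_D|\nabla(v-\delta)^+|^2=\lambda\int_Dv\,(v-\delta)^+\le\lambda\int_D(v^+)^2 .
\]
Letting $\delta\to0$, we find that $v^+\in H^1_0(D)$ and
$\int_D|\nabla v^+|^2\le\lambda\int_D(v^+)^2$. The same holds for $v^-$. If both
were nonzero in $D$, they would span a two-dimensional space on which the Rayleigh
quotient is at most $\lambda$, contradicting the min-max principle.

So $v$ does not change sign in $D$, and $f$ is monotone on $[0,\pi/m]$. It is
nondecreasing because $\frac2\pi\int_0^{\pi/m}f'\sin(m\theta)\,d\theta=-a_1=1$.
\end{proof}

The continuous function $\Lambda f$ has mean $\Lambda_0a_0>0$, so it is positive
on some interval, and there $f=0$. On the other hand $f\not\equiv0$. By
Lemma~\ref{lem:monotone}, the zero set of $f$ in $[0,\pi/m]$ is then
$[0,\bar\sigma_m\pi/m]$ for some $\bar\sigma_m\in(0,1)$. By symmetry and
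homogeneity, $Z(u)$ has the form stated in Theorem~\ref{thm:main}.

\section{Asymptotics for $m\to+\infty$}\label{sec:asymptotics}

Let $m\ge3$. We write $A\asymp B$ if $A/B$ lies between two positive absolute
constants. By \eqref{eq:G} and continuity, $G(t)\asymp\sqrt t$ for $t\ge\frac12$.
So \eqref{eq:low} and Proposition~\ref{prop:symbol} give, with an absolute
constant $c>0$,
\begin{equation}\label{eq:sizes}
\Lambda_0\asymp m\tau,\qquad|\Lambda_m|\asymp\frac{\sqrt m}\tau,\qquad
\Lambda_{jm}\ge cm\quad\text{for all }j\ge2 .
\end{equation}

By \eqref{eq:E} and \eqref{eq:balance} we have $|\Lambda_m|\asymp\Lambda_0$, that
is,
\[
\tan\frac{\pi\eps}2=\tau\asymp m^{-1/4}.
\]
This proves that $m+1-\bar\mu_m=\eps\to0$.

Next, the inequality $J_\mu(f)\le2\Lambda_0$ and \eqref{eq:sizes} give
\[
a_0\le1,\qquad\sum_{j\ge2}a_j^2\le\frac{2\Lambda_0}{cm}\asymp\tau\to0 .
\]
Thus $f(s/m)=a_0-\cos s+R_m(s)$ with $R_m\to0$ in $L^2(0,\pi)$. Since $f\ge0$, we
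have $(\cos s-a_0)^+\le|R_m(s)|$, which forces $a_0\to1$. Hence
$f(s/m)\to1-\cos s$ in $L^2(0,\pi)$, and
\[
\int_0^{\bar\sigma_m\pi}(1-\cos s)^2\,ds
\le\int_0^\pi\big(1-\cos s-f(s/m)\big)^2\,ds\to0 .
\]
So $\bar\sigma_m\to0$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\begin{proof}[Proof of Theorem~\ref{thm:more}(a)]
By \eqref{eq:E} and \eqref{eq:balance}, $2a_0^2\le|\Lambda_m|/\Lambda_0\le2$, so
this ratio tends to $2$. Since $\eps\to0$ and $G(1)=\sqrt\pi/2$, formula
\eqref{eq:low} gives $\Lambda_0\sim m\tau$ and $|\Lambda_m|\sim\sqrt{\pi m}/\tau$.
Therefore $(\pi\eps/2)^2\sim\tau^2\sim\frac12\sqrt{\pi/m}$.
\end{proof}

\section{A variant of the lower bound}\label{sec:variant}

To reach small values of $m$, we keep one more Fourier coefficient in the lower
bound of \eqref{eq:E}. We also use the classical inequalities (see \cite{W})
\begin{equation}\label{eq:watson}
\sqrt{t-\tfrac14}\le G(t)\le\frac{t}{\sqrt{t+1/4}}\qquad\text{for }t\ge\tfrac12 .
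\end{equation}
For the first one, note that $G(t+1)=\frac{t+1/2}{t}\,G(t)$ and
$(t-\frac14)(t+\frac12)^2<t^2(t+\frac34)$. So $G(t)^2/(t-\frac14)$ decreases when
$t$ is replaced by $t+1$, and it tends to $1$ at infinity. The second one then
follows from $G(t)G(t+\frac12)=t$.

\begin{proof}[Proof of Theorem~\ref{thm:more}(b)]
Suppose that $m\ge3$ and $\mu\le m+\frac12$. Then $\tau\ge1$ and
$1-\frac\eps2\le\frac34$, so \eqref{eq:low}, Proposition~\ref{prop:symbol} and
\eqref{eq:watson} give
\[
|\Lambda_m|\le\tfrac32\sqrt{m+1},\qquad\Lambda_0\ge m+\tfrac12,\qquad
\Lambda_{2m}\ge\sqrt{4m^2-(\mu+\tfrac12)^2}\ge m+1 .
\]
Since $f\ge0$ and $a_1=-1$, the Cauchy--Schwarz inequality yields
\[
1\le\Big(\frac1\pi\int_\T f\Big)\Big(\frac1\pi\int_\T f\cos^2(m\theta)\Big)
=2a_0^2+a_0a_2\le\tfrac98\,(2a_0^2+a_2^2).
\]
Consequently
\[
J_\mu(f)\ge(m+\tfrac12)(2a_0^2+a_2^2)\ge\tfrac89(m+\tfrac12)
>\tfrac32\sqrt{m+1}\ge|\Lambda_m| .
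\]
The strict inequality reads $\frac{28}9>3$ for $m=3$, and it persists because
$(m+\frac12)/\sqrt{m+1}$ is increasing. This contradicts \eqref{eq:balance}.
\end{proof}

\begin{remark}
We do not claim that $\bar\mu_m$ is unique. However, all our conclusions hold, up
to a rotation, for every nonzero solution with frequency in $(m,m+1)$ and trace
$f\in H$, and in particular for those of \cite{FS}. Indeed, \eqref{eq:LCP} and
\eqref{eq:form} give $a_1\ne0$. After multiplying by a positive constant and
possibly rotating by $\pi/m$, we have $f\in K$. Then
$\langle\Lambda h,h\rangle=2\langle\Lambda f,h\rangle+\pi J_\mu(h-f)\ge0$ for all
$h\in K$, so $f$ satisfies \eqref{eq:balance}.
\end{remark}

\section{Legendre functions}\label{sec:legendre}

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
Put $a:=k-\mu\notin\Z$ and $b:=k+\mu+1>0$. The function
$F(z)\operatorname{Re}(x+iy)^k$, restricted to $\Sph$, is annihilated by $L_\mu$
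precisely when
\begin{equation}\label{eq:ode}
(1-z^2)F''-(a+b+1)zF'-abF=0 .
\end{equation}
For a power series $\sum c_lz^l/l!$ this means $c_{l+2}=(l+a)(l+b)c_l$. So one
solution in $|z|<1$ is
\[
F_{a,b}(z):=\sum_{l\ge0}\Gamma\Big(\frac{l+a}2\Big)\,\Gamma\Big(\frac{l+b}2\Big)
\frac{(-2z)^l}{l!}.
\]
It extends analytically to $z>-1$. Indeed, if $a>0$, expanding $e^{-2stz}$ shows
that
\[
F_{a,b}(z)=4\int_0^\infty\!\!\int_0^\infty s^{a-1}t^{b-1}e^{-s^2-t^2-2stz}\,ds\,dt ,
\]
and the integral is analytic for $z>-1$. The case $a<0$ follows by integrating the
identity $F_{a,b}'=-2F_{a+1,b+1}$ finitely many times.

Therefore $F_{a,b}(z)\operatorname{Re}(x+iy)^k$ is a smooth solution on the closed
upper hemisphere. Its trace is $F_{a,b}(0)\cos k\theta$, with $F_{a,b}(0)\ne0$, and
its $\varphi$-derivative on the equator is $F'_{a,b}(0)\cos k\theta$. Hence
\[
\Lambda_k=-\frac{F_{a,b}'(0)}{F_{a,b}(0)}=2\,G\Big(\frac a2\Big)\,G\Big(\frac b2\Big).
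\qedhere
\]
\end{proof}

\begin{remark}
This computation also supplies the sign needed in the proof by Franceschini and
Savin of the frequency gaps \cite[Theorem~2]{FS}. Let $u$ be a $\mu$-homogeneous
solution in $\R^n$, with $n\ge2$ and $\mu\in(2k,2k+1)$. By \eqref{eq:ode},
$F_{-\mu,\,\mu+n-2}(x_n)$ solves the same equation as $u$ on the upper hemisphere.
Green's identity gives
\[
\int(-u_n)=2\,G\Big(-\frac\mu2\Big)\,G\Big(\frac{\mu+n-2}2\Big)\int u ,
\]
with both integrals over the equator. The integrals are nonnegative and, by
\eqref{eq:G}, the factor is negative. So $u$ vanishes on the equator, and then
$u\equiv0$ because $\mu\notin\Z$.
\end{remark}

\end{document}
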